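\documentclass[11pt,leqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dgn}{\,\dd\gamma_n}
\newcommand{\kb}{\kappa_\beta}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\mm}{\operatorname{m}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Moser inequalities in Gauss space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Cianchi, Musil and Pick on the sharp
constant in exponential Sobolev inequalities in Gauss space. All exponents and
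all critical cases are covered. The quantiles of a function are compared with
an explicit barrier, directly through the isoperimetric inequality. The family
containing this barrier also supplies the counterexamples, and explains the
change of behavior at the exponent $2$.
\end{abstract}

\maketitle

\section{Introduction and main result}

This note concerns the exponential integrability of Sobolev functions in Gauss
space $(\rn,\gamma_n)$, where
\[
	\dd\gamma_n(x)=(2\pi)^{-\frac n2}e^{-\frac{|x|^2}{2}}\,\dd x.
\]
Fix $\beta>0$ and set $\theta=\frac{2\beta}{2+\beta}$. The problem is to find
the numbers $\kappa>0$ for which a bound
\begin{equation}\label{E:moser}
	\int_{\rn}e^{(\kappa|u|)^\theta}\dgn\le C
\end{equation}
holds uniformly in the class $\UU_M$ of weakly differentiable functions $u$
such that
\begin{equation}\label{E:constraint}
	\int_{\rn}e^{|\nabla u|^\beta}\dgn\le M
	\qquad\text{and}\qquad \mm(u)=0.
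\end{equation}
Here $M>1$, and $\mm(u)=0$ may be read in either of two ways: $u$ has mean
value zero, or $0$ is a median of $u$. The latter means that each of the sets
$\{u>0\}$ and $\{u<0\}$ has measure at most $\frac12$. In both readings,
$u\in\UU_M$ implies $-u\in\UU_M$.

Estimates of this kind grew out of the logarithmic Sobolev inequality of Gross
\cite{Gro}; see \cite{AMS,Led,BG}. The exponent $\theta$ cannot be increased
\cite{CP}. The search for the best $\kappa$ is the Gaussian version of the
problem that Moser \cite{Mos} solved for the Euclidean space $W^{1,n}_0$. It
was settled by Cianchi, Musil and Pick \cite[Theorem~1.1]{CMP}, who found the
threshold
\begin{equation}\label{E:kappa}
	\kb=\frac1{\sqrt2}+\frac{\sqrt2}{\beta}=\frac{\sqrt2}{\theta}
\end{equation}
and described what happens there. Their result is the following.

\begin{theorem}[Cianchi, Musil and Pick]\label{T:main}
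Let $n\ge1$.

\smallskip\noindent
{\rm Part 1.} Suppose that $0<\beta\le2$.
\begin{itemize}
\item[\rm(1.i)] For $0<\kappa\le\kb$ and $M>1$, inequality \eqref{E:moser} is
valid throughout $\UU_M$, with $C=C(\beta,M)$.
\item[\rm(1.ii)] For $\kappa>\kb$ and $M>1$, the integral in \eqref{E:moser}
is infinite for some $u\in\UU_M$.
\end{itemize}
{\rm Part 2.} Suppose that $\beta>2$.
\begin{itemize}
\item[\rm(2.i)] For $0<\kappa<\kb$ and $M>1$, inequality \eqref{E:moser} is
valid throughout $\UU_M$, with $C=C(\beta,\kappa,M)$.
\item[\rm(2.ii)] For $\kappa=\kb$, there are $M_1,M_2>1$, depending only on
$\beta$, such that \eqref{E:moser} is valid throughout $\UU_{M_1}$ with
$C=C(\beta)$, while the integral in \eqref{E:moser} is infinite for some
$u\in\UU_{M_2}$.
\item[\rm(2.iii)] For $\kappa>\kb$ and $M>1$, the integral in \eqref{E:moser}
is infinite for some $u\in\UU_M$.
\end{itemize}
\end{theorem}

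This formulation differs from that of \cite{CMP} in two details. The failure
in (2.ii) is witnessed here by one function, rather than by a sequence. Also,
the dependence of $C$ on $\kappa$ in (2.i) is displayed. It cannot be removed,
as (2.ii) and monotone convergence show.

The proof in \cite{CMP} converts the gradient constraint into a bound for a
Luxemburg norm, and applies Ehrhard symmetrization \cite{Ehr} and H\"older's
inequality in Orlicz spaces. Its core is a two-term asymptotic estimate for an
Orlicz norm of the reciprocal of the isoperimetric function. The positive half
of (2.ii) passes through Marcinkiewicz spaces as well. This machinery also
serves other types of constraints, and it is refined in \cite{CMP2} to obtain
extremals. Different proofs, with quantitative conclusions, are available for
some exponents. Ivanisvili and Russell \cite{IR} treat $\beta=2$ by a heat flow
argument, sharpening an observation of Talagrand reported in \cite{BG}. Barki,
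Bobkov, Bou Dagher and Roberto \cite{BBBR} reach the range
$\sqrt5-1<\beta\le2$ by symmetrization and convex duality. We know of no other
proof of the whole theorem.

Our approach is based on the functions
\begin{equation}\label{E:W}
	W_q(t)=\frac1{\kb}\Bigl(\frac{t^2}2-q\log t\Bigr)^{\frac1\theta},
\end{equation}
defined for $q\in\R$ and large $t$. If $u(x)=W_q(x_1)$ for large $x_1$ and
$\kappa=\kb$, then the integrands in \eqref{E:moser} and \eqref{E:constraint},
multiplied by the one-dimensional Gaussian density, behave like
\[
	t^{-q}\qquad\text{and}\qquad t^{-q(1-\frac\beta2)},
\]
respectively. The choice $q=1+\frac\beta2$ makes the first power integrable at
infinity, but not the second. We show that this $W_q$ bounds the quantiles of
every $u\in\UU_M$, up to a controlled error. The opposite situation, in which
only the second power is integrable, can be arranged exactly when $\beta>2$,
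and it produces the counterexample in (2.ii).

The comparison with $W_q$ is obtained in Section~\ref{S:iso}, by summing the
tangent line inequality for $e^{\tau^\beta}$ over thin layers between level
sets of $u$. The only asymptotic computation is the binomial expansion in
Section~\ref{S:barrier}, and the proof is completed in Section~\ref{S:proof}.
Orlicz norms, the P\'olya--Szeg\H o principle and regularity properties of
rearrangements are not needed.

The tools themselves are classical. Estimating a function layer by layer
through isoperimetry goes back to Maz'ya \cite{Maz}, and underlies the
symmetrization arguments of \cite{Tal,Ehr}. The tangent line inequality is a
form of Young's inequality, and convex duality already plays a role in
\cite{CMP,BBBR}. The simplification comes from taking the tangent at the slope
of the explicit barrier \eqref{E:W}.

\section{Isoperimetry and ensuing inequalities}\label{S:iso}

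Set
\[
	\varphi(t)=\frac1{\sqrt{2\pi}}e^{-\frac{t^2}2}
	\qquad\text{and}\qquad
	\Phi(t)=\int_t^\infty\varphi(s)\,\dd s
	\qquad\text{for $t\in\R$.}
\]
Define $I\colon[0,1]\to[0,\infty)$ by $I(\Phi(t))=\varphi(t)$ and
$I(0)=I(1)=0$. Then $I$ increases on $[0,\frac12]$, and $I(p)=I(1-p)$. We write
$\|\cdot\|_p$ for the norm in $L^p(\rn,\gamma_n)$, and $\tau_+=\max\{\tau,0\}$.

Two facts are taken from the literature. For a set $E$ of locally finite
perimeter, let $P_{\gamma_n}(E)$ be the integral of the density of $\gamma_n$
against the perimeter measure of $E$. The Gaussian isoperimetric inequality
\cite{Bor,ST} states that $I(\gamma_n(E))\le P_{\gamma_n}(E)$. The coarea
formula \cite[Theorem~3.40]{AFP} gives
$\int_{\rn}|\nabla w|\dgn=\int_\R P_{\gamma_n}(\{w>\ell\})\,\dd\ell$ for
$w\in W^{1,1}_{\rm loc}(\rn)$.

Let $u$ be weakly differentiable, and put $\mu(\ell)=\gamma_n(\{u>\ell\})$.
Applied to the truncation of $u$ at levels
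$-\infty\le\ell_1\le\ell_2\le\infty$, these two facts yield
\begin{equation}\label{E:iso}
	\int_{\ell_1}^{\ell_2}I(\mu(\ell))\,\dd\ell
	\le\int_{\{\ell_1<u<\ell_2\}}|\nabla u|\dgn.
\end{equation}
The \emph{quantile function} of $u$ is the non-decreasing function
\[
	v(t)=\inf\{\ell\in\R:\mu(\ell)\le\Phi(t)\}\qquad\text{for $t\in\R$.}
\]
Since $\mu$ is non-increasing and right-continuous,
\begin{equation}\label{E:quantile}
	v(t)>\ell\quad\text{if and only if}\quad\mu(\ell)>\Phi(t).
\end{equation}
In particular, $v$ has the same distribution under $\gamma_1$ as $u$ has under
$\gamma_n$.

For $0\le r\le s$, consider the layer $E(r,s)=\{v(r)<u<v(s)\}$. The set
$\{v(r)<v<v(s)\}$ is contained in $(r,s)$, and therefore
\begin{equation}\label{E:measure}
	\gamma_n(E(r,s))\le(s-r)\varphi(r).
\end{equation}
If $v(r)<\ell<v(s)$, then $\Phi(s)<\mu(\ell)\le\frac12$ by \eqref{E:quantile},
so that $I(\mu(\ell))\ge\varphi(s)$. Thus \eqref{E:iso} gives
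\begin{equation}\label{E:layer}
	v(s)-v(r)\le\frac1{\varphi(s)}\int_{E(r,s)}|\nabla u|\dgn.
\end{equation}

The first lemma disposes of the normalization. Its proof contains the usual
derivation of the Gaussian Cheeger inequality; compare
\cite[Proposition~4.4]{CMP}.

\begin{lemma}\label{L:start}
If $\|\nabla u\|_1<\infty$ and $\mm(u)=0$, then
$v(T)\le2\|\nabla u\|_1/\varphi(T)$ for every $T\ge0$.
\end{lemma}

\begin{proof}
For $t\ge0$ we have
$\Phi(t)\le\varphi(t)\int_0^\infty e^{-s^2/2}\,\dd s\le\varphi(t)/\varphi(0)$.
Hence $\min\{p,1-p\}\le I(p)/\varphi(0)$ for $p\in[0,1]$. By
\eqref{E:quantile} and \eqref{E:iso},
\[
	\int_{\rn}|u-v(0)|\dgn
	=\int_\R\min\{\mu(\ell),1-\mu(\ell)\}\,\dd\ell
	\le\frac{\|\nabla u\|_1}{\varphi(0)}.
\]
So $v(0)\le\|\nabla u\|_1/\varphi(0)$ if $u$ has mean value zero. If $0$ is a
median of $u$, then even $v(0)\le0$. Now add \eqref{E:layer} with $r=0$ and
$s=T$, and use $\varphi(T)\le\varphi(0)$.
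\end{proof}

The next lemma compares the growth of $v$ with any prescribed slope $a$.

\begin{lemma}[Comparison]\label{L:comparison}
Let $u\in\UU_M$ and $0\le T\le t$. Let $a\colon[T,t]\to(0,\infty)$ be a
continuous function such that $\beta a^\beta\ge1$. Then
\[
	v(t)-v(T)\le\int_T^ta(s)\,\dd s+KM,
	\qquad\text{where}\quad
	K=\max_{T\le s\le t}\frac{a(s)^{1-\beta}e^{-a(s)^\beta}}{\beta\,\varphi(s)}.
\]
\end{lemma}

\begin{proof}
The function $f(\tau)=e^{\tau^\beta}$ satisfies
$f''(\tau)=\beta\tau^{\beta-2}(\beta\tau^\beta+\beta-1)f(\tau)$, and so it is
convex on $[a(s),\infty)$. Consequently, $f(\tau)\ge f'(a(s))(\tau-a(s))$ for
$\tau\ge a(s)$, and the same inequality is trivial for $0\le\tau<a(s)$. Since
$1/f'(a(s))\le K\varphi(s)$, we obtain
\begin{equation}\label{E:tangent}
	\tau\le a(s)+K\varphi(s)\,e^{\tau^\beta}
	\qquad\text{for $\tau\ge0$ and $s\in[T,t]$.}
\end{equation}
Given $k\in\mathbb N$, put $h=(t-T)/k$, $s_j=T+jh$ and $E_j=E(s_{j-1},s_j)$.
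Insert \eqref{E:tangent}, with $\tau=|\nabla u|$ and $s=s_j$, into
\eqref{E:layer}. Owing to \eqref{E:measure},
\[
	v(s_j)-v(s_{j-1})
	\le\frac{\varphi(s_{j-1})}{\varphi(s_j)}\,h\,a(s_j)
	+K\int_{E_j}e^{|\nabla u|^\beta}\dgn
	\qquad\text{for $j=1,\dots,k$.}
\]
The layers $E_j$ are disjoint, and $\varphi(s_{j-1})/\varphi(s_j)\le e^{th}$.
Summation over $j$ gives
\[
	v(t)-v(T)\le e^{th}\sum_{j=1}^kh\,a(s_j)+KM,
\]
and it remains to let $k\to\infty$.
\end{proof}

\section{Asymptotics of the barriers}\label{S:barrier}

Write $\psi_q(t)=\frac{t^2}2-q\log t$, so that $\kb W_q=\psi_q^{1/\theta}$, and
note that
\begin{equation}\label{E:identity}
	e^{\psi_q(t)}\varphi(t)=\frac{t^{-q}}{\sqrt{2\pi}}.
\end{equation}

\begin{lemma}\label{L:expansion}
For each $q\in\R$ there is $T_0=T_0(\beta,q)\ge1$ such that, on $[T_0,\infty)$,
the functions $\psi_q$ and $W_q'$ are positive, $\beta(W_q')^\beta\ge1$, and
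\begin{equation}\label{E:expansion}
	W_q'(t)^\beta=\frac{t^2}2-q\Bigl(1-\frac\beta2\Bigr)\log t+O(1).
\end{equation}
Moreover, $W_0'(t)^\beta=\frac{t^2}2$ for all $t>0$.
\end{lemma}

\begin{proof}
Since $\theta\kb=\sqrt2$ and $\frac1\theta-1=\frac1\beta-\frac12$, we have
$W_q'(t)=\frac1{\sqrt2}\,\psi_q(t)^{\frac1\beta-\frac12}\bigl(t-\frac qt\bigr)$
whenever $\psi_q(t)>0$. Thus, for large $t$, and for all $t>0$ if $q=0$,
\[
	W_q'(t)^\beta=\frac{t^2}2
	\Bigl(1-\frac{2q\log t}{t^2}\Bigr)^{1-\frac\beta2}
	\Bigl(1-\frac q{t^2}\Bigr)^\beta.
\]
The product of the last two factors equals
$1-(2-\beta)q\,t^{-2}\log t+O(t^{-2})$. All assertions follow.
\end{proof}

Every positive statement in Theorem~\ref{T:main} is a consequence of the
following estimate.

\begin{proposition}\label{P:barrier}
Let $q=1+\frac\beta2$, and write $W=W_q$ and $T_0=T_0(\beta,q)$. There is a
constant $c=c(\beta)$ such that the quantile function of each $u\in\UU_M$
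satisfies
\begin{equation}\label{E:barrier}
	v(t)\le W(t)-W(T)+\frac{2\|\nabla u\|_1}{\varphi(T)}
	+cM\max\bigl\{1,t^{\frac2\beta-1}\bigr\}
	\qquad\text{for $T_0\le T\le t$.}
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{L:expansion}, $W'(s)$ is comparable to $s^{2/\beta}$ on
$[T_0,\infty)$, and $e^{-W'(s)^\beta}/\varphi(s)$ is comparable to
$s^{q(1-\beta/2)}=s^{1-\beta^2/4}\le s$. Hence
\[
	\frac{W'(s)^{1-\beta}e^{-W'(s)^\beta}}{\beta\,\varphi(s)}
	\le c\,s^{\frac2\beta-2}\,s
	\le c\max\bigl\{1,t^{\frac2\beta-1}\bigr\}
	\qquad\text{for $T_0\le s\le t$.}
\]
Apply Lemma~\ref{L:comparison} with $a=W'$, and bound $v(T)$ by
Lemma~\ref{L:start}.
\end{proof}

\section{Proof of the main result}\label{S:proof}

We first construct the counterexamples. Both have the form $u(x)=g(x_1)$, where
$g$ is odd, non-decreasing, locally Lipschitz and of polynomial growth. Such a
function has mean value zero, and $0$ is its only median. The first example is
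a variant of the one in \cite[Proposition~6.7]{CMP}.

\begin{proposition}\label{P:super}
If $\beta>0$, $\kappa>\kb$ and $M>1$, then the integral in \eqref{E:moser} is
infinite for some $u\in\UU_M$.
\end{proposition}

\begin{proof}
Fix $\lambda\in(\kb/\kappa,1)$. For $T>0$, let
$g(t)=\lambda\sgn(t)\bigl(W_0(|t|)-W_0(T)\bigr)_+$. By
Lemma~\ref{L:expansion},
\[
	\int_{\rn}e^{|\nabla u|^\beta}\dgn
	\le1+2\int_T^\infty e^{\lambda^\beta\frac{t^2}2}\varphi(t)\,\dd t,
\]
which is at most $M$ if $T$ is large. Since $\kappa\lambda>\kb$, we have
$(\kappa g(t))^\theta\ge(\kb W_0(t))^\theta=\frac{t^2}2$ for large $t$. So the
integral in \eqref{E:moser} diverges.
\end{proof}

\begin{proposition}\label{P:critical}
If $\beta>2$ and $\kappa=\kb$, then there are $M_2=M_2(\beta)>1$ and
$u\in\UU_{M_2}$ for which the integral in \eqref{E:moser} is infinite.
\end{proposition}

\begin{proof}
Take $q=-\frac4{\beta-2}$, so that $q<0$ and $q(1-\frac\beta2)=2$. Let
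$T_0=T_0(\beta,q)$, and let $g$ be the odd function that is linear on
$[-T_0,T_0]$ and equals $W_q$ on $[T_0,\infty)$. By \eqref{E:expansion},
$e^{g'(t)^\beta}\varphi(t)=O(t^{-2})$ as $t\to\infty$. Thus
$M_2=\int_{\rn}e^{|\nabla u|^\beta}\dgn$ is finite, and $M_2>1$ because $u$ is
not constant. By \eqref{E:identity},
$e^{(\kb g(t))^\theta}\varphi(t)=t^{-q}/\sqrt{2\pi}$ for $t\ge T_0$, and this
function is not integrable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Assertions (1.ii) and (2.iii) are contained in Proposition~\ref{P:super}, and
the negative half of (2.ii) is Proposition~\ref{P:critical}.

For the remaining assertions, let $q$, $W$, $T_0$ and $c$ be as in
Proposition~\ref{P:barrier}, and write $\psi=\psi_q$. Let $u\in\UU_M$. Since
$\tau e^{-\tau^\beta}$ is bounded on $[0,\infty)$, the norm $\|\nabla u\|_1$ is
bounded in terms of $\beta$ and $M$. It suffices to find $T\ge T_0$ and
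$A\ge0$, independent of $u$ and $n$, such that
\begin{equation}\label{E:goal}
	(\kappa v(t)_+)^\theta\le\psi(t)+A\qquad\text{for $t\ge T$.}
\end{equation}
Indeed, $v$ is non-decreasing and has the distribution of $u$, so
\eqref{E:goal} and \eqref{E:identity} imply
\[
	\int_{\rn}e^{(\kappa u_+)^\theta}\dgn
	=\int_\R e^{(\kappa v(t)_+)^\theta}\varphi(t)\,\dd t
	\le e^{\psi(T)+A}+e^A\int_T^\infty t^{-1-\frac\beta2}\,\dd t<\infty.
\]
Adding the same bound for $-u$ gives \eqref{E:moser}.

\smallskip\noindent
\emph{Case 1: $\beta\le2$.} We may assume that $\kappa=\kb$. Take $T=T_0$. The
function $\psi(t)$ is comparable to $t^2$ on $[T_0,\infty)$, and
$\frac2\beta-1=2(\frac1\theta-1)\ge0$. Hence \eqref{E:barrier} provides
$A=A(\beta,M)\ge0$ such that
\[
	\kb v\le\psi^{\frac1\theta}+A\psi^{\frac1\theta-1}
	=\psi^{\frac1\theta-1}(\psi+A)\le(\psi+A)^{\frac1\theta}
	\qquad\text{on $[T_0,\infty)$.}
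\]
This is \eqref{E:goal}, and (1.i) follows.

\smallskip\noindent
\emph{Case 2: $\beta>2$ and $\kappa<\kb$.} The maximum in \eqref{E:barrier} now
equals $1$, so $v-W$ is bounded above on $[T_0,\infty)$ in terms of $\beta$ and
$M$. Since $W(t)\to\infty$, there is $T=T(\beta,\kappa,M)$ such that
$\kappa v\le\kb W$ on $[T,\infty)$. This is \eqref{E:goal} with $A=0$, and
(2.i) follows.

\smallskip\noindent
\emph{Case 3: $\beta>2$ and $\kappa=\kb$.} Choose $T\ge T_0$ with
$W(T)\ge cM+1$, and put $\delta(\beta,M)=\varphi(T)/2$. If
\begin{equation}\label{E:small}
	\|\nabla u\|_1\le\delta(\beta,M),
\end{equation}
then \eqref{E:barrier} gives $v\le W$ on $[T,\infty)$, which is \eqref{E:goal}
with $A=0$. Now let $M_1=\min\{2,1+\delta(\beta,2)^\beta\}$. Every
$u\in\UU_{M_1}$ belongs to $\UU_2$ and satisfies \eqref{E:small} with $M=2$,
because
\[
	\|\nabla u\|_1^\beta\le\|\nabla u\|_\beta^\beta
	\le\int_{\rn}\bigl(e^{|\nabla u|^\beta}-1\bigr)\dgn\le M_1-1.
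\]
This proves the positive half of (2.ii).
\end{proof}

\begin{remark}
In \cite{CMP}, Theorem~\ref{T:main} is deduced from a version for Luxemburg
norms \cite[Theorem~3.1]{CMP}. There the gradient constraint is
$\int_{\rn}B(|\nabla u|)\dgn\le1$, where $B$ is a Young function with
$B(\tau)=Ne^{\tau^\beta}$ for $\tau>\tau_0$. The conclusions are the same, with
$B$ in the role of $M$, and both alternatives in (2.ii) occur for every $N>0$.

That version follows from the argument above too. Its constraint implies the
one in \eqref{E:constraint} with $M=e^{\tau_0^\beta}+1/N$, and is met by the
function of Proposition~\ref{P:super} when $T$ is large. This leaves only
(2.ii), so let $\beta>2$. If $B$ is linear on $[0,\tau_0]$, then convexity
gives $B(\tau)\ge N(e^{\tau^\beta}-1)$ and
$B(\tau)\ge N\tau e^{\tau_0^\beta}/\tau_0$ for all $\tau\ge0$. Hence
$u\in\UU_{1+1/N}$ and $\|\nabla u\|_1\le\tau_0e^{-\tau_0^\beta}/N$, so that
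\eqref{E:small} holds for large $\tau_0$. If instead $B$ equals, on
$[0,\tau_0]$, the positive part of the tangent line to $Ne^{\tau^\beta}$ at
$\tau_0$, then $B(\tau)\le Ne^{\tau^\beta}$ and $B\to0$ pointwise as
$\tau_0\to\infty$. By dominated convergence, the function of
Proposition~\ref{P:critical} then meets the constraint for large $\tau_0$.
\end{remark}

\end{document}
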